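\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title{\textbf{On approximation and asymptotic behavior of singular positive solutions to Yamabe equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

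\begin{abstract}
We determine which sets of blow-up limits occur for the fractional Yamabe equation with a singular set of capacity zero, and we identify the closure of the solutions with finitely many singular points. For the classical Yamabe equation we prove a Runge theorem. It implies that every complete metric of constant positive scalar curvature conformal to a domain in the sphere is a smooth limit of such metrics with finitely many Delaunay ends.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $0<\sigma<n/2$, and write
\[
a=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma}.
\]
This paper concerns the positive solutions of
\begin{equation}\label{eq:main}
(-\Delta)^\sigma u=u^p\quad\mbox{in }\Omega\setminus\Lambda,
\end{equation}
where $\Omega\subset\R^n$ is open and $\Lambda$ is closed. The equation says that $u^{2/a}|\mathrm dx|^2$ has constant fractional $Q$-curvature, or constant scalar curvature if $\sigma=1$.

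Isolated singularities are well understood. For $\sigma=1$, Caffarelli-Gidas-Spruck \cite{CGS} showed that near a non-removable one, $u$ is asymptotic to a Fowler (or Delaunay) solution, that is, a radial solution for which $|x|^au$ is periodic in $\log|x|$. See also \cite{KMPS}. For $\sigma<1$, asymptotic symmetry is due to Caffarelli-Jin-Sire-Xiong \cite{CJSX} and the classification to Jin-Liao-Xiong \cite{JLX}. The solutions on $\R^n\setminus\{0\}$ have now been classified for all orders, see \cite{A+}. Complete metrics on finitely punctured spheres were constructed by Schoen \cite{S}, Mazzeo-Pacard \cite{MP99} and Ao-DelaTorre-Gonz\'alez-Wei \cite{ADGW}. For $\sigma=1$ their moduli spaces were studied by Mazzeo-Pollack-Uhlenbeck \cite{MPU}.

The singular sets that come from conformally flat manifolds have capacity zero, by Schoen-Yau \cite{SY}, but are rarely discrete. For such sets, Chen-Lin \cite{CL} when $\sigma=1$, and Jin-de Queiroz-Sire-Xiong \cite{JQSX} when $\sigma<1$, proved that $u\le C\dist(\cdot,\Lambda)^{-a}$. They also proved asymptotic cylindrical symmetry when $\Lambda$ is a submanifold, and \cite{JQSX} asks for a description of the asymptotic behavior of singular solutions. Many examples are known \cite{S,Pa,MP96,BP}. Recently Li-Zhang \cite{LZ} obtained, for $\sigma=1$, a complete solution for every closed set with at least two points and Hausdorff dimension less than $a$, as a limit of solutions with finite singular sets. These results leave two general questions open. Which solutions are limits of solutions with finitely many singular points? What asymptotic behavior is possible at a singular point that is not isolated?

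To state our answers we need some notation. We identify $\R^n\cup\{\infty\}$ with $\Sp^n$ and put $U(x)=(1+|x|^2)^{-a}$, so that $u/U$ is the conformal factor with respect to a round metric. Let $(-\Delta)^{-\sigma}$ be the Riesz potential. The set of \emph{global supersolutions} is
\[
\cS=\big\{u=(-\Delta)^{-\sigma}\rho\not\equiv\infty:\ \rho\mbox{ is a Radon measure on }\R^n,\ \rho\ge u^p\ud x\big\}.
\]
It is a compact convex subset of $L^1_{loc}(\R^n)$ (Lemma \ref{lem:S}). A \emph{global solution} is a positive $u\in\cS$ with $\rho=u^p\ud x$. Its singular set consists of the points of $\Sp^n$ near which $u/U$ is unbounded, and elsewhere $u/U$ is smooth. We call $u$ \emph{complete} if its metric is complete on the complement of the singular set in $\Sp^n$. Let $\cF$ be the set of complete global solutions with finite, possibly empty, singular set.

The first theorem shows that the closure of $\cF$ retains only the differential inequality.

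\begin{thm}\label{thm:closure}
For every $0<\sigma<n/2$, the closure of $\cF$ in $L^1_{loc}(\R^n)$ is $\cS$.
\end{thm}

When $\sigma=1$ the singular points can be kept out of the region where the equation already holds. This gives an analogue of Runge's theorem, with $\cF$ in the role of the rational functions.

\begin{thm}\label{thm:runge}
Let $\sigma=1$, $n\ge3$, and let $\Omega\subset\Sp^n$ be open and nonempty. Suppose that $u/U$ is smooth and positive in $\Omega$ and that $-\Delta u=u^p$ in $\Omega\cap\R^n$. The following are equivalent.
\begin{itemize}
\item[(i)] There are $u_k\in\cF$, whose singular sets eventually leave each compact subset of $\Omega$, such that $u_k/U\to u/U$ in $C^\infty_{loc}(\Omega)$.
\item[(ii)] $u$ is the restriction of an element of $\cS$.
\end{itemize}
Both hold whenever $\Sp^n\setminus\Omega$ has capacity zero.
\end{thm}

Thus every singular Yamabe metric of positive curvature on a domain of the sphere, whatever its singular set, is a smooth limit of the metrics studied in \cite{S,MPU}. We also show that it is a limit of closed conformally flat manifolds with the same scalar curvature (Theorem \ref{thm:geo}).

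We turn to the local behavior. Put $T_tu(x)=e^{-at}u(e^{-t}x)$, and let $\Tan(u)$ be the set of limits of $T_tu$ in $L^1_{loc}(\R^n)$ along sequences $t\to\infty$. A function $u\ge0$ is a \emph{local supersolution} if near $0$ we have $u=(-\Delta)^{-\sigma}\rho+h$ and $\rho\ge u^p\ud x$, with $\rho$ a finite nonnegative measure and $h$ bounded. This class contains $\cS$. For $\sigma\le1$ it contains all the solutions considered in \cite{CL,JQSX}: those for which $\Lambda$ has zero capacity and, if $\sigma<1$, $u\ge0$ in $\R^n$ (see Section \ref{sec:pre}).

A nonempty compact $T_t$-invariant set $\cT\subset\cS$ is \emph{chain transitive} if for all $v,v'\in\cT$ and $\va>0$ there are $v=v_0,v_1,\dots,v_m=v'$ in $\cT$, with $m\ge1$, and times $t_i\ge1/\va$ such that $\dist(T_{t_i}v_i,v_{i+1})<\va$ for $0\le i<m$. Here $\dist$ is any metric for the topology of $\cS$.

\begin{thm}\label{thm:tan}
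Let $0<\sigma<n/2$.
\begin{itemize}
\item[(i)] If $u$ is a local supersolution, then $\Tan(u)$ is a chain transitive subset of $\cS$.
\item[(ii)] Every chain transitive subset of $\cS$ equals $\Tan(u)$ for some complete global solution $u$ whose singular set is countable and accumulates only at $0$ and $\infty$.
\end{itemize}
\end{thm}

In the theorem of Caffarelli-Gidas-Spruck, $\Tan(u)$ is the orbit of one Fowler solution. By contrast, $\cS$ itself is chain transitive: the points $(1-i/m)T_{it}v$ form a chain from $v$ to $0$, and the points $(i/m)T_{(i-m)t}v'$ form one from $0$ to $v'$. Hence there is a single complete solution whose blow-up limits at the origin include every global solution, with every possible singular set. A unique blow-up limit need not solve the equation, since any multiple of $|x|^{-a}$ between $0$ and the cylindrical solution occurs.

\begin{rem}
The singular set in Theorem \ref{thm:tan}(ii) is produced by the proof. We do not determine which limit sets occur when $\Lambda$ is required to be a smooth submanifold, the case singled out in \cite{JQSX}. We also do not know whether Theorem \ref{thm:runge} holds for $\sigma\ne1$.
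\end{rem}

All three theorems rest on one construction, which replaces the defect $\mu=\rho-u^p\ud x$ of a supersolution by many thin ends. Each end is an infinite chain of bubbles, as in \cite{S,ADGW}, and from a distance looks like a point mass. In the gluing theorem of \cite{LZ} the total mass of the new ends is small and the background is a nondegenerate solution. Here the total mass is not small and the background is not a solution. We take the masses as unknowns, which removes the need for nondegeneracy, and we use a Pohozaev identity to keep the necks from drifting along a chain. The emergence of a continuous source from many small holes is familiar from homogenization \cite{CM} and from initial data with many black holes \cite{Ko,BS}. The formulation of Theorem \ref{thm:tan}, and the use of pseudo-orbits in its proof, are modeled on Azarin's theory of limit sets of subharmonic and entire functions \cite{Az}.

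Section \ref{sec:pre} collects facts on supersolutions and the Pohozaev identity, and Section \ref{sec:glue} contains the construction. Theorems \ref{thm:closure} and \ref{thm:runge} are proved in Section \ref{sec:global}, and Theorem \ref{thm:tan} in Section \ref{sec:local}. The geometric application is in Section \ref{sec:geo}.

\section{Preliminaries}\label{sec:pre}

After multiplying $u$ by a constant, we may replace $(-\Delta)^{-\sigma}$ by
\[
I\rho(x)=c_*\int_{\R^n}|x-y|^{-2a}\ud\rho(y),\quad\mbox{where $c_*$ is chosen so that }I(U^p)=U.
\]
We use this normalization from now on. If $u=If$ with $f\ge0$, and if $u$ is bounded and $f=u^p>0$ in an open set, then $u$ is smooth there by the usual bootstrap.

The measure $\omega=U^{p+1}\ud x$ is a multiple of the round measure on $\Sp^n$. With $d$ the chordal distance, put
\[
\cK\nu(x)=c_*\int_{\Sp^n}\Big(\frac{2}{d(x,y)}\Big)^{2a}\ud\nu(y),\qquad \Big(\frac{2}{d(x,y)}\Big)^{2a}=\frac{|x-y|^{-2a}}{U(x)U(y)}\ge1,
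\]
and $\cK g=\cK(g\omega)$ for functions $g$. Then
\begin{equation}\label{eq:IK}
I\rho=U\,\cK(U\rho)\ge c_*U\int U\ud\rho,\qquad I(U^pg)=U\cK g,\qquad \cK1=1.
\end{equation}
The operator $\cK$ commutes with rotations and takes weakly convergent sequences of measures to sequences converging in $L^1(\omega)$. Fix $q>\max\{2,n/(2\sigma)\}$. Then $\cK$ maps $L^q(\omega)$ boundedly to $C^\gamma(\Sp^n)$ for some $\gamma\in(0,1)$. Its eigenvalue on spherical harmonics of degree $l$ is $\frac{\Gamma(l+a)\Gamma(n-a)}{\Gamma(a)\Gamma(l+n-a)}$, see \cite{Be}. Hence $\cK$ is injective, and the kernel of $1-p\cK$ is spanned by the components of
\[
Z(y)=\Big(\frac{1-|y|^2}{1+|y|^2},\frac{2y}{1+|y|^2}\Big)\in\R\times\R^n.
\]
Let $X$ be the Banach space of functions $\phi$ with $\phi/U\in C(\Sp^n)$, with norm $\sup|\phi|/U$.

\begin{lem}\label{lem:S}
The set $\cS$ is convex, compact in $L^1_{loc}(\R^n)$, and invariant under $T_t$ and under the rotations of $\Sp^n$ acting on $u/U$. The measure $\rho$ depends weakly continuously on $u=I\rho\in\cS$, and $\int U\ud\rho\le\omega(\Sp^n)$.

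Every $u\in\cS$ is a limit of functions $u_k=I(u_k^p+\mu_k)$ such that $u_k/U$ and $\mu_k/U^p$ are smooth and positive on $\Sp^n$. The convergence is locally smooth in any open set where $u/U$ is smooth.
\end{lem}

\begin{proof}
Consider the set of finite measures $\nu$ on $\Sp^n$ with $\nu\ge(\cK\nu)^p\omega$. It is convex and rotation invariant. Its elements have no atoms, because $2ap>n$. So $\nu\mapsto U\cK\nu$ is a bijection of this set onto $\cS$, with $\nu=U\rho$. By H\"older's inequality,
\[
\nu(\Sp^n)\ge\int(\cK\nu)^p\ud\omega\ge\omega(\Sp^n)^{1-p}\nu(\Sp^n)^p,
\]
which gives the mass bound. By Fatou's lemma the set is weakly closed. It is therefore compact, and the bijection is a homeomorphism. Invariance under $T_t$ follows by scaling.

For the last assertion, average $\nu$ over $SO(n+1)$ against a smooth approximate identity. The result $\nu'$ stays in the set and has a smooth density. By convexity, $\nu''=(1-\va)\nu'+\va\omega/2$ satisfies $\nu''-(\cK\nu'')^p\omega\ge\va(2^{-1}-2^{-p})\omega$.
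\end{proof}

Suppose that $\sigma\le1$, that $0\in\Omega$, and that $u\ge0$ solves \eqref{eq:main} with $\Lambda$ of capacity zero. Nonnegative $\sigma$-superharmonic functions extend across such sets (see \cite{La} and \cite[Section 2]{JQSX}). So $(-\Delta)^\sigma u$ is a measure near $0$, and it dominates $u^p\ud x$ because $|\Lambda|=0$. Subtracting from $u$ the potential of its restriction to a small ball leaves a function which is $\sigma$-harmonic, hence bounded, near $0$. Thus $u$ is a local supersolution.

We now describe the supersolutions to which our construction applies. Let $\bar u=I(\bar u^p+\mu)\in\cS$ with $\mu\ge0$, $\mu\ne0$, and let $D=\R^n$ or $D=\R^n\setminus\{0\}$. We call $(\bar u,\mu)$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\bar u$ is continuous in $D$. The measure $\mu$ is carried by disjoint half-open cubes $R_1,R_2,\dots$ whose closures lie in $D$ and form a locally finite family there. For some $\beta>2a$ we have $\mu(R_k\cap B_r(x))\le C_kr^\beta$ for all $x,r,k$.
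\item[(A2)] There is a continuous map $e\mapsto(w-\bar u,g)$ from a neighborhood of $0$ in $X$ to $X\times L^\infty(\mu)$, vanishing at $0$, such that
\begin{equation}\label{eq:control}
w=I\big(w^p+(1+g)\mu\big)+e.
\end{equation}
\end{itemize}
Condition (A2) says that a small error can be absorbed by a small relative change of $\mu$.

\begin{lem}\label{lem:control}
Let $\bar u=I(\bar u^p+\mu)\in X$ with $\mu\ge0$, $\mu\neq0$, and suppose that $\mu$ satisfies the growth bound of (A1) on bounded sets. Suppose that no nonzero solution $\psi\in X$ of $\psi=I(p\bar u^{p-1}\psi)$ vanishes $\mu$-almost everywhere. Then (A2) holds, and the functions $g$ can be taken with supports in a fixed compact set.
\end{lem}

\begin{proof}
The operator $\mathcal L\phi=\phi-I(p\bar u^{p-1}\phi)$ is a compact perturbation of the identity on $X$, and is symmetric for $\langle\phi,\psi\rangle=\int p\bar u^{p-1}\phi\psi$. Its range is therefore $\mathcal N^\perp$, where $\mathcal N=\ker\mathcal L$. Choose $0\le\chi\in C_c(\R^n)$ so that $\int\chi\psi^2\ud\mu$ is positive definite on the finite dimensional space $\mathcal N$. For $g\in\chi\mathcal N$ we have $I(g\mu)\in X$, and $\langle I(g\mu),\psi\rangle=\int g\psi\ud\mu$ for $\psi\in\mathcal N$. Hence $(\phi,g)\mapsto\mathcal L\phi-I(g\mu)$ is an isomorphism from $\mathcal N^\perp\times\chi\mathcal N$ onto $X$. Since $\bar u\ge cU$ by \eqref{eq:IK}, the inverse function theorem applies to \eqref{eq:control} with $w=\bar u+\phi$.
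\end{proof}

We shall use the Pohozaev identity in the following form. Compare \cite[Lemma 2.3]{A+} for the radial case.

\begin{lem}\label{lem:poho}
Let $u=If$, where $f\ge0$ and $0<\int Uf<\infty$. If $u$ is bounded and $f=u^p$ in a neighborhood of $A=\{r\le|x|\le r'\}$, where $r>0$, then $\cP(r)=\cP(r')$. Here
\[
\cP(s)=ac_*\iint_{|x|<s<|y|}H(x,y)f(x)f(y)\ud x\ud y-\frac{s}{p+1}\int_{\pa B_s}u^{p+1},\qquad H=\frac{|y|^2-|x|^2}{|x-y|^{2a+2}}.
\]
\end{lem}

\begin{proof}
The double integral converges for $s=r,r'$, since $2a+1<n+1$. Replace $|x-y|^2$ by $|x-y|^2+\va|x||y|$ in the definitions of $If$ and $H$, and call the results $u_\va$ and $H_\va$. Differentiation gives
\[
x\cdot\nabla u_\va+au_\va=ac_*\int H_\va(x,y)f(y)\ud y.
\]
Multiply by $f$ and integrate over $A$. As $H_\va$ is antisymmetric, $A\times A$ contributes nothing, and so the right side tends to the difference of the first terms of $\cP(r')$ and $\cP(r)$. On the left, integrate by parts and use that $u_\va$ increases to $u$. Since $a(p+1)=n$, the limit is
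\[
\int_Au^p(x\cdot\nabla u+au)=\frac1{p+1}\int_A\mathrm{div}(xu^{p+1}).\qedhere
\]
\end{proof}

Finally, fix a smooth $\R^{n+1}$-valued function $Y$, supported in $\{1<|y|<2\}$, with $\int Y_lZ_{l'}\ud\omega=\delta_{ll'}$. For $E\in L^q(\omega)$ put $b(E)=\int EZ\ud\omega$. By the Fredholm alternative there is a unique $\varphi=\mathcal GE$, orthogonal to the components of $Z$, with
\begin{equation}\label{eq:G}
\varphi-p\cK\varphi=\cK\big(E-b(E)\cdot Y\big).
\end{equation}
It satisfies $\|\varphi\|_{L^2(\omega)}\le C\|E\|_{L^2(\omega)}$ and $\|\varphi\|_{C^\gamma(\Sp^n)}\le C\|E\|_{L^q(\omega)}$.

\section{Singular solutions near a supersolution}\label{sec:glue}

\begin{prop}\label{prop:glue}
Let $(\bar u,\mu)$ be admissible, and let $\va,\va_1,\va_2,\dots>0$. One can divide each $R_k$ into equal half-open cubes of side $\ell_k<\va_k$ so that the following holds, where $\mathcal Q$ is the family of those cubes $Q$ with $\mu(Q)>0$. There are a global solution $u$ and a function $w\in\bar u+X$ such that
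\begin{itemize}
\item[(i)] $|w-\bar u|\le\va\min\{U,\bar u\}$;
\item[(ii)] $u\ge w$, $u=w$ outside the cubes of $\mathcal Q$, and $\int_{R_k}(u-w)\le\va_k$;
\item[(iii)] the singular points of $u$ in $D$ are the centers $x_Q$ of the cubes $Q\in\mathcal Q$, and near each of them $|x-x_Q|^au$ lies between two positive constants.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\va$ is small. Constants $C$ depend only on $n,\sigma$ and the choices of $q,\gamma,Y$. Constants $C_k$ may also depend on $\bar u,\mu,k$. In Steps 2 and 5, $o(1)$ denotes a quantity which tends to $0$ with $\va$, uniformly in all indices and unknowns.

\medskip
\textit{Step 1. The unknowns.} Since $\bar u\ge cU$, there is a closed ball $\mathcal B=\{\|e\|_X\le\delta\}$ on which (i) holds and $|g|\le\va$. Write $\tilde\mu=(1+g)\mu$. For a cube $Q\in\mathcal Q$ in $R_k$, of side $\ell=\ell_k$, put
\[
\bar m=c_*\mu(Q),\qquad \tau=\bar m\,\bar u(x_Q),\qquad r_0=\big(\bar m/\bar u(x_Q)\big)^{1/(2a)}.
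\]
We usually omit the index $Q$. By (A1), $\tau\le C_k\ell^\beta$ and $r_0\le C_k\ell^{\beta/(2a)}$. So for small $\ell_k$,
\[
\tau\le\va,\qquad r_0\le\va\ell,\qquad |\bar u/\bar u(x_Q)-1|\le\va\ \mbox{ in }Q.
\]
Fix $\kappa=\kappa(n,\sigma)\in(0,1)$ with $2a(1+\kappa)<n$. Our unknowns are $e\in\mathcal B$ and, for each $Q\in\mathcal Q$ and $j\ge1$,
\[
t_j\in[\tfrac12,2],\quad\eta_j\in\overline B_{1/2},\quad
\varphi_j\in\mathcal C_\tau:=\big\{\|\varphi\|_{C^\gamma(\Sp^n)}\le\tau^{1/q},\ \|\varphi\|^2_{L^2(\omega)}\le\tau^{1+\kappa/2}\big\}.
\]
The set $\mathcal C_\tau$ is convex and compact in $C(\Sp^n)$. The unknowns determine
\[
m=c_*\tilde\mu(Q),\qquad\lda_1^a=m,\qquad\lda_{j+1}^a=\tau t_j\lda_j^a,\qquad r_j=\sqrt{\lda_j\lda_{j+1}},
\]
and the annuli $A_j=\{r_j<|x-x_Q|\le r_{j-1}\}$, $j\ge1$. Let $A_0$ be the complement of all the balls $\overline B_{r_0}(x_Q)$. With $y=(x-x_Q)/\lda_j-\eta_j$, set
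\[
U_j(x)=\lda_j^{-a}U(y),\qquad z_j(x)=U_j(x)\big(1+\varphi_j(y)\big),\qquad z_Q=\sum_{j\ge1}z_j.
\]
Then
\begin{equation}\label{eq:zj}
\tfrac12U_j\le z_j\le C\min\{\lda_j^{-a},\ \lda_j^a|x-x_Q|^{-2a}\},\qquad z_Q\le Cm|x-x_Q|^{-2a}.
\end{equation}
Let $0\le\zeta_Q\le1$ be a cutoff which equals $1$ on $B_{\ell/4}(x_Q)$ and is supported in $B_{\ell/2}(x_Q)$. We look for a solution of the form
\begin{equation}\label{eq:ansatz}
u=w+\sum_{Q\in\mathcal Q}\zeta_Qz_Q.
\end{equation}
Any such function satisfies (ii) for small $\ell_k$, since $\int_Qz_Q\le C\mu(Q)\ell^{2\sigma}$. It satisfies (iii) by \eqref{eq:zj}, because $U_j\ge\sqrt\tau|x-x_Q|^{-a}/C$ on $A_j$. It remains to solve $u=I(u^p)$.

\medskip
\textit{Step 2. The equation for one bubble.} Fix $Q$ and $j$, and regard all functions and sets as living in the variable $y$. Define $\theta_j\ge0$ by $u=U_j(1+\varphi_j+\theta_j)$ on $A_j$, and by $\theta_j=0$ elsewhere. Put
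\[
E_j=\one_{A_j}(1+\varphi_j+\theta_j)^p-1-p\varphi_j,\qquad b_j=b(E_j)=(b_j^0,b_j')\in\R\times\R^n.
\]
We claim that $\mathcal GE_j\in\mathcal C_\tau$ and
\begin{equation}\label{eq:b}
\frac{c_*b_j}{\tau}=t_jU(\eta_j)Z(-\eta_j)-(\alpha_j,0)+o(1),
\end{equation}
where $\alpha_1=1$ and $\alpha_j=t_{j-1}U(\eta_{j-1})$ for $j\ge2$.

Let $\Theta(y)=(1+|y+\eta_j|^{-2a})/U(y)$. On $\Sp^n$ it has poles of order $2a$ at $-\eta_j$ and $\infty$, so $\int\Theta^{1+\kappa}\ud\omega\le C$. In the variable $y$, the annulus $A_j$ has center $-\eta_j$ and radii comparable to $\tau^{\pm1/(2a)}$. Hence $\tau\Theta\le C$ on $A_j$ and $\tau\Theta\ge1/C$ off $A_j$. In $Q$ we have $w=(1+o(1))\tau\lda_1^{-a}$. Together with \eqref{eq:zj} this gives $\theta_j\le C\tau\Theta$. Thus
\[
\one_{A_j^c}+\theta_j\le C\Xi,\qquad\mbox{where }\ \Xi=\min\{1,\tau\Theta\},\quad\int\Xi^2\ud\omega\le C\tau^{1+\kappa}.
\]
By Taylor's formula,
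\begin{equation}\label{eq:taylor}
|E_j-p\theta_j|\le C(\Xi^2+\varphi_j^2).
\end{equation}
So $|E_j|\le C$ and $\|E_j\|_{L^q}^q\le C\|E_j\|_{L^2}^2=o(1)\tau^{1+\kappa/2}$. This proves $\mathcal GE_j\in\mathcal C_\tau$.

On each set $\{1/R\le|y+\eta_j|\le R\}$ we have, uniformly,
\[
\frac{\theta_j}\tau=\frac{\alpha_j+t_j|y+\eta_j|^{-2a}}{U(y)}+o(1).
\]
The first term comes from $z_{j-1}$, or from $w$ if $j=1$, and the second from $z_{j+1}$. The other terms of \eqref{eq:ansatz} are smaller by a factor $O(\tau)$. Since $\theta_j/\tau\le C\Theta$, the expansion also holds in $L^1(\omega)$. Evaluating $p\cK Z=Z$ at $\infty$ and at $-\eta$ gives
\[
pc_*\int\frac{Z}{U}\ud\omega=(-1,0),\qquad pc_*\int\frac{|y+\eta|^{-2a}}{U}Z\ud\omega=U(\eta)Z(-\eta).
\]
By \eqref{eq:taylor}, $b_j=p\int\theta_jZ\ud\omega+O(\tau^{1+\kappa/2})$, and \eqref{eq:b} follows.

\medskip
\textit{Step 3. The equation for $e$.} Put $e'=\sum_ke_k'$, where
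\begin{equation}\label{eq:eprime}
e_k'=\sum_{Q\subset R_k}\Big[(1-\zeta_Q)z_Q-I(\one_Q\tilde\mu)\Big]+I\big(\one_{R_k}(\one_{A_0}u^p-w^p)\big).
\end{equation}
We claim that, with $\va$ fixed, $\|e_k'\|_X\to0$ as $\ell_k\to0$, uniformly in the unknowns.

If $\zeta_Q(x)<1$, then $|x-x'|\le C|x-x_Q|$ for all $x'\in Q$. Hence $(1-\zeta_Q)z_Q\le CI(\one_Q\mu)$. Fix $r>0$ and let $\ell_k<r$. By (A1), the cubes within distance $r$ of $x$ contribute at most $C_kr^{\beta-2a}$ to the sum in \eqref{eq:eprime}, and there are none unless $\dist(x,R_k)\le r$. For the other cubes, the ratios of both $z_Q(x)$ and $I(\one_Q\tilde\mu)(x)$ to $m|x-x_Q|^{-2a}$ tend to $1$ uniformly as $\ell_k\to0$. Since $I(\one_{R_k}\mu)\le C_kU$ and $r$ is arbitrary, the sum tends to $0$ in $X$. Next, \eqref{eq:zj} gives
\[
|\one_{A_0}u^p-w^p|\le C_k\min\{1,r_0^{2a}|x-x_Q|^{-2a}\}\quad\mbox{in }Q,
\]
and this function vanishes outside the cubes of $\mathcal Q$. As $r_0/\ell_k\to0$, it tends to $0$ in $L^q(R_k)$, so its potential tends to $0$ in $X$. The claim follows.

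We now fix $\ell_k$ so small that also $\|e_k'\|_X\le2^{-k}\delta$. Then $e'\in\mathcal B$. Moreover, each of the finitely many terms of $e_k'$ ranges in a compact subset of $X$. For $(1-\zeta_Q)z_Q$ this holds because it is a continuous function of $m$ and $(t_j,\eta_j,\varphi_j)_{j\ge1}$, which range in a compact set. For the potentials it follows from the Arzel\`a-Ascoli theorem and the growth bound in (A1). Therefore $e'$ ranges in a compact subset of $\mathcal B$.

\medskip
\textit{Step 4. A fixed point.} Let $\pi$ denote the nearest point projection onto $[\frac12,2]$ or $\overline B_{1/2}$. Consider the map
\[
\big(e,\ (t_j,\eta_j,\varphi_j)_{Q,j}\big)\longmapsto\big(e',\ (\pi(t_j-b_j^0),\ \pi(\eta_j+b_j'),\ \mathcal GE_j)_{Q,j}\big).
\]
It is continuous for the product topology. Indeed, the series above converge uniformly away from the points $x_Q$, so $E_j$ and the last density in \eqref{eq:eprime} depend continuously on the unknowns in $L^q$, by dominated convergence. The map sends a closed convex subset of a Fr\'echet space into a compact subset of itself. By the Schauder-Tychonoff theorem it has a fixed point.

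At the fixed point, \eqref{eq:G} and \eqref{eq:IK} give
\[
z_j=I\big(\one_{A_j}u^p-U_j^p\,b_j\cdot Y(y)\big),
\]
while \eqref{eq:control} and $e=e'$ give
\begin{equation}\label{eq:w}
w=\sum_Q(1-\zeta_Q)z_Q+I(\one_{A_0}u^p).
\end{equation}
Adding, we obtain
\[
u=If,\qquad f=u^p-\sum_{Q,j}U_j^p\,b_j\cdot Y(y).
\]
The $j$-th error term is supported in $\{\lda_j/2\le|x-x_Q|\le3\lda_j\}\subset A_j$, and $|b_j|\le C\tau$. In particular $u^p/2\le f\le2u^p$.

\medskip
\textit{Step 5. All the $b_j$ vanish.} If $|\eta_j|=1/2$, the fixed point equation requires $b_j'\cdot\eta_j\ge0$, which contradicts \eqref{eq:b}. So $|\eta_j|<1/2$, and hence $b_j'=0$. Now \eqref{eq:b} gives, for all $j$,
\[
\eta_j=o(1),\qquad c_*b_j^0/\tau=t_j-\alpha_j+o(1).
\]
Similarly, $t_j=2$ requires $b_j^0\le0$, and $t_j=1/2$ requires $b_j^0\ge0$. Consequently,
\begin{equation}\label{eq:clamp}
|\alpha_j-1|\le\tfrac14\quad\Longrightarrow\quad b_j=0\ \mbox{ and }\ t_j=\alpha_j+o(1).
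\end{equation}
In particular $b_1=0$ and $t_1=1+o(1)$. We must show that the errors in \eqref{eq:clamp} do not accumulate as $j$ grows.

Let $\cP$ be the quantity of Lemma \ref{lem:poho}, with the origin moved to $x_Q$. We claim that
\begin{equation}\label{eq:flux}
\cP(r_j)=\big(a/c_*+o(1)\big)\tau t_j\quad\mbox{for all }j\ge1.
\end{equation}
Since $\cP$ is invariant under $u\mapsto r^au(r\,\cdot)$, we may rescale so that $r_j=1$. Put $h=\sqrt{\tau t_j}$, so that $\lda_j^{-a}=\lda_{j+1}^a=h$. Uniformly on compact subsets of $\R^n\setminus\{0\}$,
\[
u/h=1+|x|^{-2a}+o(1),\qquad f/h=O(h^{p-1})=o(1).
\]
As $f\ge0$ and $u=If$, evaluation at a point of $\pa B_1$ shows that
\[
M_0=\frac{c_*}h\int_{B_1}f,\qquad M_\infty=\frac{c_*}h\int_{B_1^c}|y|^{-2a}f
\]
are bounded. Up to $o(1)$ these integrals are concentrated near $0$ and near $\infty$, respectively. So $u/h=M_0|x|^{-2a}+M_\infty+o(1)$, and therefore $M_0=1+o(1)$ and $M_\infty=1+o(1)$. The function $|y|^{2a}H(x,y)$ is bounded for $|x|\le|y|/2$ and tends to $1$ as $|x|/|y|\to0$. Also $H$ is integrable on $\{1/2<|x|<1<|y|<2\}$. Hence the double integral in $\cP(1)$ is $(c_*^{-2}+o(1))h^2$. The boundary term is $O(h^{p+1})$. This proves \eqref{eq:flux}.

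Suppose that $b_1=\dots=b_j=0$. Then $f=u^p$ near $\{r_j\le|x-x_Q|\le r_1\}$, so $\cP(r_j)=\cP(r_1)$. By \eqref{eq:flux}, $t_j=(1+o(1))t_1=1+o(1)$, with an error independent of $j$. Thus $|\alpha_{j+1}-1|\le1/4$, and $b_{j+1}=0$ by \eqref{eq:clamp}. By induction all $b_j$ vanish, and $u=I(u^p)$.
\end{proof}

If $D=\R^n$, $\bar u\in X$ and there is only one cube $R_1$, then $\mathcal Q$ is finite and $u/U$ is bounded near $\infty$. In this case $u\in\cF$.

\section{Approximation by global solutions}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
By Lemma \ref{lem:S}, $\cS$ is closed, and it suffices to approximate $\bar u=I(\bar u^p+\mu)$ when $\bar u/U$ and $\mu/U^p$ are smooth and positive on $\Sp^n$. Lemma \ref{lem:control} applies and gives maps $w(e)$ and $g(e)$.

Let $R$ be a large cube containing the supports of all the $g(e)$. Then $e_R=-I(\one_{R^c}\mu)$ tends to $0$ in $X$ as $R$ exhausts $\R^n$. Put
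\[
\bar u_R=w(e_R),\qquad\mu_R=(1+g(e_R))\one_R\mu.
\]
By \eqref{eq:control}, $\bar u_R=I(\bar u_R^p+\mu_R)$, and $\bar u_R\to\bar u$ in $X$. This pair is admissible: (A1) holds with the single cube $R$ and $\beta=n$, and (A2) holds with the maps
\[
e\mapsto w(e_R+e),\qquad e\mapsto\frac{1+g(e_R+e)}{1+g(e_R)}-1.
\]
By Proposition \ref{prop:glue}, $\bar u_R$ lies in the closure of $\cF$.
\end{proof}

For Theorem \ref{thm:runge} we need a regularization which leaves the solution unchanged on a given compact set. Let $\sigma=1$ and $L=-\Delta/(n(n-2))$, so that $LI\rho=\rho$.

\begin{lem}\label{lem:sweep}
Let $N\subset\R^n$ be a bounded open set with smooth boundary. Let $v\in\cS$, and suppose that in a neighborhood of $\Sp^n\setminus N$ the function $v/U$ is smooth and positive and $Lv=v^p$. Then there is $\bar u=I(\bar u^p+\mu)\in X$, equal to $v$ outside $N$, with $\mu\ge0$ supported on $\pa N$. Either $\mu=0$, or $(\bar u,\mu)$ is admissible with $D=\R^n$ and one cube.
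\end{lem}

\begin{proof}
We begin with an observation. Let $N'$ be a component of $N$. Let $V\in\cS$ be smooth near $\pa N'$, and let $0<W\le V$ be a solution of $LW=W^p$ which is smooth on $\overline{N'}$ and equals $V$ on $\pa N'$. If $W\not\equiv V$ in $N'$, then the first Dirichlet eigenvalue $\lda$ of $L-pW^{p-1}$ in $N'$ is positive. Indeed, if $\psi_1>0$ is the eigenfunction, strict convexity gives
\begin{equation}\label{eq:stable}
\lda\int_{N'}\psi_1(V-W)\ge\int_{N'}\psi_1\big(V^p-W^p-pW^{p-1}(V-W)\big)>0.
\end{equation}

Let $v_k\to v$ be the smooth strict supersolutions of Lemma \ref{lem:S}. Let $h_k$ be harmonic in $N$ and equal to $v_k$ on $\pa N$. Then $h_k$ converges smoothly on $\overline N$ to the harmonic function $h>0$ with boundary values $v$. Monotone iteration gives smooth solutions $W_k$ of $LW_k=W_k^p$ in $N$ with $h_k\le W_k\le v_k$. They are stable by \eqref{eq:stable}. As in \cite{CR}, we test the equation and the stability inequality with $W_k-h_k$:
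\[
\int_NW_k^p(W_k-h_k)=\int_N(W_k-h_k)L(W_k-h_k)\ge p\int_NW_k^{p-1}(W_k-h_k)^2.
\]
Since $p>1$ and $h_k$ is bounded, $W_k$ is bounded in $L^{p+1}(N)$, and then in $H^1(N)$. A weak limit $W$ solves $LW=W^p$, with $W-h\in H^1_0(N)$ and $h\le W\le v$. Since $W^{p-1}\in L^{n/2}$, the Brezis-Kato theorem \cite{BK} gives $W\in L^s(N)$ for all finite $s$, and so $W$ is smooth on $\overline N$.

Let $\bar u=W$ in $N$ and $\bar u=v$ elsewhere. Then $\bar u\in X$ and $L\bar u=\bar u^p+\mu$ in $\R^n$, where
\[
\mu=\frac{\pa_{\mathbf n}(W-v)}{n(n-2)}\,\mathcal H^{n-1}|_{\pa N}\ge0
\]
and $\mathbf n$ is the outer normal. As $\bar u$ vanishes at infinity, $\bar u=I(\bar u^p+\mu)$. Condition (A1) holds with $\beta=n-1>2a$.

Suppose that $\mu\ne0$. Then $W\not\equiv v$ in some component $N'$. There $v-W$ is nonnegative and superharmonic, so by Hopf's lemma the density of $\mu$ is positive on all of $\pa N'$. Let $\psi\in X$ solve $\psi=I(p\bar u^{p-1}\psi)$ and vanish $\mu$-almost everywhere. Then $\psi=0$ on $\pa N'$, hence in $N'$ by \eqref{eq:stable}. By unique continuation for Schr\"odinger operators with bounded potential, $\psi\equiv0$. Lemma \ref{lem:control} now gives (A2).
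\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runge}]
After a rotation we may assume that $\infty\in\Omega$. By the compactness of $\cS$, (i) implies (ii). If $\Sp^n\setminus\Omega$ has capacity zero, then $u$ extends to a positive superharmonic function on $\R^n$ that vanishes at infinity. This extension is the potential of its Riesz measure, which dominates $u^p\ud x$. So (ii) holds.

Assume (ii), and let $v\in\cS$ extend $u$. We may suppose that $\Omega\ne\Sp^n$. Let $K\subset\Omega$ be a compact neighborhood of $\infty$. Choose a smooth bounded open set $N\supset\Sp^n\setminus\Omega$ whose closure misses $K$, and apply Lemma \ref{lem:sweep}. If $\mu=0$, then $\bar u\in\cF$ and $\bar u=u$ on $K$. Otherwise apply Proposition \ref{prop:glue}. The cubes of $\mathcal Q$ meet $\pa N$, so they miss $K$ when they are small. We obtain, for every $\va>0$, an element of $\cF$ with no singular point in $K$ which differs from $u$ by at most $\va U$ on $K$. Let $K$ exhaust $\Omega$ and let $\va\to0$. Interior elliptic estimates give (i).
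\end{proof}

\section{Blow-up limits of local solutions near a singular set}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:tan}]
(i) Extend $u$ by zero outside a small ball. On balls exhausting $\R^n$ as $t\to\infty$, we have $T_tu=I\rho_t+O(e^{-at})$ and $\rho_t\ge(T_tu)^p\ud x$, where $\rho_t$ is the rescaled measure. By \eqref{eq:IK}, the masses $M_t=\int U\ud\rho_t$ satisfy
\[
M_t\ge\int_{B_1}U\,(c_*M_tU-Ce^{-at})_+^p,
\]
so they are bounded. Along any sequence $t\to\infty$, a subsequence of $U\rho_t$ converges weakly on $\Sp^n$ to some $\nu$, and then $T_tu\to U\cK\nu$ in $L^1_{loc}$. By Fatou's lemma $\nu\ge(\cK\nu)^p\omega$. So the forward orbit of $u$ is precompact, and $\Tan(u)\subset\cS$ by the proof of Lemma \ref{lem:S}. For a continuous flow on a metric space, the limit set of a precompact forward orbit is chain transitive, see \cite[Theorem 5.7]{Ben}.

\medskip
(ii) Let $\cT$ be chain transitive. Take a sequence in $\cT$ which visits each point of a countable dense subset infinitely often, and join its $k$-th term to the next by a chain with $\va=1/k$. Following the orbit segments of these chains one after another gives a piecewise continuous curve $v_t\in\cT$, $t\ge0$. Its cluster set as $t\to\infty$ is $\cT$, and
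\begin{equation}\label{eq:pseudo}
\dist(v_{t+s},T_sv_t)\to0\quad\mbox{as }t\to\infty,\mbox{ locally uniformly in }s\in\R.
\end{equation}
Put $v_t=v_0$ for $t<0$. We shall find a solution $u$ with $\dist(T_tu,v_t)\to0$.

\medskip
\textit{Step 1. Regularization on the cylinder.} For $(t,\vartheta)\in\R\times\Sp^{n-1}$ and $x=e^{-t}\vartheta$, write $\hat u=|x|^au$ for conformal factors and $\hat\rho=|x|^{-a}\rho$ for measures. Then $T_t$ becomes translation, $\rho\ge u^p\ud x$ becomes $\hat\rho\ge\hat u^p\ud t\ud\vartheta$, and $\widehat{I\rho}=\cJ\hat\rho$. Here $\cJ$ has the kernel
\[
c_*\big(2\cosh(t-t')-2\vartheta\cdot\vartheta'\big)^{-a},
\]
which is integrable, decays exponentially, and is invariant under $\R\times SO(n)$. Fix a constant $c_0>0$ so small that $c_1=\cJ c_0$ satisfies $c_1^p\le c_0/2$.

Let $\chi_k$ be a smooth, compactly supported approximate identity on the group $\R\times SO(n)$, which acts transitively on the cylinder. For $v=I\rho\in\cS$ put
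\[
F_kv=(1-1/k)\,\chi_k*\hat\rho+c_0/k.
\]
By Lemma \ref{lem:S}, $\hat\rho$ has uniformly bounded mass on the slabs $[t,t+1]\times\Sp^{n-1}$. So $F_k$ is continuous from $\cS$ to $C_{loc}$ and commutes with translations. For some increasing constants $M_k$, we have by convexity
\[
\frac{c_0}k\le F_kv\le M_k,\qquad F_kv\ge(\cJ F_kv)^p+\frac{c_0}{2k}.
\]
Also $\cJ F_kv\to\hat v$ in $L^1_{loc}$ as $k\to\infty$, uniformly on the compact set $\cS$.

Define $f_k(t,\vartheta)=(F_kv_t)(0,\vartheta)$, so that $f_1=c_0$. For fixed $k$, \eqref{eq:pseudo} shows that $f_k(t+\cdot)-F_kv_t\to0$ boundedly and locally uniformly as $t\to\infty$. The same then holds after applying $\cJ$. Hence there are numbers $s_k$, and $\delta_k\to0$, such that for $t\ge s_k$,
\begin{equation}\label{eq:fk}
f_k\ge(\cJ f_k)^p+\frac{c_0}{3k},\qquad\|\cJ f_k(t+\cdot)-\hat v_t\|_{L^1([0,1]\times\Sp^{n-1})}\le\delta_k.
\end{equation}
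For $k=1$ the first inequality holds for all $t$.

\medskip
\textit{Step 2. A strict supersolution which follows $v_t$.} Choose decreasing numbers $0<\gamma_k\le c_1/(2k)$ such that
\[
(\xi+\gamma_k)^p\le\xi^p+\frac{c_0}{12k}\quad\mbox{for }0\le\xi\le\cJ M_k.
\]
Let $t_1=1$. For $k\ge2$ we choose $t_k\ge\max\{3t_{k-1},s_k+1,M_k\}$, and put
\[
\beta_k(t)=\min\{1,(t/t_k-1)_+\},\qquad
D_k=\cJ\big(\beta_k(f_k-f_{k-1})\big)-\beta_k\,\cJ(f_k-f_{k-1}).
\]
The decay of the kernel gives $|D_k|\le CM_k/t_k$, and $D_k\to0$ as $t\to\infty$. So we can take the $t_k$ successively so large that $|D_k|\le2^{-k}\gamma_k$ everywhere, and $\sum_{l<k}|D_l|\le\gamma_k/2$ for $t\ge t_k$. Let $J_1=(-\infty,t_2)$, and $J_k=[t_k,t_{k+1})$ for $k\ge2$. Then $\sum_l|D_l|\le\gamma_k$ on $J_k$. Define
\[
\bar f=f_1+\sum_{k\ge2}\beta_k(f_k-f_{k-1}).
\]
The sum of the absolute values of the terms is at most $C(1+|t|)$, so $\cJ$ can be applied term by term. On $J_k$, with the convention $\beta_1=1$, we get
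\begin{equation}\label{eq:comb}
\bar f=(1-\beta_k)f_{k-1}+\beta_kf_k,\qquad
\big|\cJ\bar f-(1-\beta_k)\cJ f_{k-1}-\beta_k\cJ f_k\big|\le\gamma_k.
\end{equation}
Define $\bar u$ and $\mu$ by $\hat{\bar u}=\cJ\bar f$ and $\hat\mu=\bar f-(\cJ\bar f)^p$. Then $\bar u=I(\bar u^p+\mu)$. By \eqref{eq:fk}, \eqref{eq:comb} and convexity,
\begin{equation}\label{eq:slack}
\hat\mu\ge\frac{c_0}{4k},\qquad\frac{c_1}{2k}\le\hat{\bar u}\le CM_k\qquad\mbox{on }J_k.
\end{equation}
Thus $\bar u\in\cS$. The same formulas show that $\hat{\bar u}(t+\cdot)-\hat v_t\to0$ in $L^1([0,1]\times\Sp^{n-1})$. By \eqref{eq:pseudo} this holds on every bounded slab.

\medskip
\textit{Step 3. The solution.} The function $\bar u$ is continuous, and $\mu$ has a locally bounded density, in $D=\R^n\setminus\{0\}$. So (A1) holds for a Whitney decomposition $\{R_k\}$ of $D$. On $J_k$ we have $k\le C\log(2+|t|)$ and $M_k\le C(1+|t|)$, while $\hat U=(2\cosh t)^{-a}$. Hence \eqref{eq:slack} gives $\bar u^{p-1}U\le C\mu$. Therefore (A2) holds with
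\[
w=\bar u+e,\qquad g=(\bar u^p-w^p)/\mu.
\]
Apply Proposition \ref{prop:glue} with $\va\le1/2$, and with $\va_k$ so small that $\hat u-\hat w$ is integrable on the cylinder. Since $|\hat w-\hat{\bar u}|\le\hat U$, we get $T_tu-v_t\to0$ in $L^1_{loc}(D)$. Both terms lie in the compact set $\cS$, so $\dist(T_tu,v_t)\to0$. Hence $\Tan(u)=\cT$.

The singular points of $u$ form a discrete subset of $D$, and the metric is complete at each of them by Proposition \ref{prop:glue}(iii). It is complete at $0$ and $\infty$ because it equals $\hat u^{2/a}(\mathrm dt^2+\mathrm d\vartheta^2)$, and $\hat u\ge\hat{\bar u}/2\ge c/\log(2+|t|)$.
\end{proof}

\section{Application to conformally flat manifolds}\label{sec:geo}

Let $(M^n,g)$, $n\ge3$, be complete, simply connected and locally conformally flat, with nonnegative scalar curvature. The Liouville theorem of Schoen-Yau \cite{SY}, completed by Lesourd-Unger-Yau \cite{LUY} and Chodosh-Li \cite{ChL}, states that the developing map takes $M$ diffeomorphically onto a domain of $\Sp^n$ whose complement has capacity zero.

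\begin{thm}\label{thm:geo}
Let $(M^n,g)$, $n\ge3$, be complete, simply connected and locally conformally flat, with scalar curvature $n(n-1)$. Then $(M,g)$ is a pointed $C^\infty$ limit of locally conformally flat metrics of scalar curvature $n(n-1)$ of each of the following kinds:
\begin{itemize}
\item[(i)] complete metrics on finitely punctured spheres, conformal to the round metric;
\item[(ii)] metrics on closed manifolds diffeomorphic to connected sums of copies of $\Sp^1\times\Sp^{n-1}$.
\end{itemize}
The sphere itself is allowed in both cases.
\end{thm}

For example, when $1\le k<(n-2)/2$, both classes contain arbitrarily large regions that are almost isometric, up to a fixed scaling, to balls in $\Sp^{n-k-1}\times\mathbb H^{k+1}$.

\begin{proof}
Write $(M,g)=(\Omega,4u^{2/a}|\mathrm dx|^2)$ with $\infty\in\Omega$. Then $Lu=u^p$, and (i) follows from Theorem \ref{thm:runge}.

For (ii), let $K$, $N$ and $(\bar u,\mu)$ be as in the proof of that theorem. If $\mu=0$, then $\bar u$ defines a smooth metric on $\Sp^n$ which equals $g$ on $K$. Otherwise we repeat the proof of Proposition \ref{prop:glue}, with $e$ as the only unknown and with each chain replaced by a reflection.

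Fix $\va'>0$. Let $\mathcal B'$ be the closed convex set of those $e\in\mathcal B$ whose oscillation on each ball $B_{2r_0}(x_Q)$ is at most $\va'$. For $e\in\mathcal B'$, let $B_Q$ be the ball with center $x_Q$ and radius $(m/w(x_Q))^{1/(2a)}$, which lies between $r_0/2$ and $2r_0$. Let $z_Q$ be the harmonic function outside $B_Q$ which equals $w$ on $\pa B_Q$ and vanishes at infinity. Let $A_0$ be the complement of the balls $\overline B_Q$. Define $\tilde u=w+\sum\zeta_Qz_Q$ on $A_0$, and define $e'$ by \eqref{eq:eprime} with $\tilde u$ in place of $u$.

The functions $w-e=I(w^p+\tilde\mu)$ are equicontinuous. So the maximum principle gives, for small $\ell$,
\[
z_Q=\big(1+O(\va')\big)\,m|x-x_Q|^{-2a}.
\]
The estimates of Step 3 then give $\|e'\|_X\le C_1\va'\le\delta$, if first $\va'$ and then $\ell$ are small. The potentials in \eqref{eq:eprime} are equicontinuous, uniformly in $\ell$. The sum $\sum_{Q'}(1-\zeta_{Q'})z_{Q'}$ is harmonic in $B_{\ell/4}(x_Q)$ and bounded by $CI\mu$. Since $r_0/\ell\to0$, it follows that $e'\in\mathcal B'$ for small $\ell$. By the Poisson formula and the argument of Step 3, the map $e\mapsto e'$ is continuous and compact. It therefore has a fixed point.

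At the fixed point \eqref{eq:w} holds for $\tilde u$. Hence $w$ is harmonic in $B_Q$ and of class $C^1$ near $\overline B_Q$, and
\[
\tilde u=\sum_Qz_Q+I(\one_{A_0}\tilde u^p)
\]
solves $L\tilde u=\tilde u^p$ in $A_0$. By uniqueness for the exterior Dirichlet problem, $z_Q$ is the Kelvin transform $w^*$ of $w$ with respect to $\pa B_Q$. So near $\pa B_Q$, $\tilde u$ is the restriction of the $C^1$ function $w+w^*$, which is invariant under this Kelvin transform. That function solves the equation on both sides of $\pa B_Q$. It is thus a weak solution across $\pa B_Q$, and is smooth.

Consequently $4\tilde u^{2/a}|\mathrm dx|^2$ extends by reflection to a smooth, locally conformally flat metric of scalar curvature $n(n-1)$ on the double of $\Sp^n\setminus\bigcup B_Q$. This double is a connected sum of copies of $\Sp^1\times\Sp^{n-1}$. On $K$ we have $|\tilde u-u|\le\va U$. Letting $K$ exhaust $\Omega$ and $\va\to0$ proves (ii).
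\end{proof}

\end{document}
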